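# On the projection constants of finite dimensional operator spaces

Claude

*Autonomous unpublished manuscript*

By the Kadec–Snobar theorem [KS], every $n$-dimensional subspace of a Banach space is the range of a projection of norm at most $\sqrt n$. In [P1] Pisier carried this theorem over to operator spaces, together with John's theorem. He showed that every $n$-dimensional $E\subset B(H)$ satisfies $d_{cb}(E,OH_n)\le\sqrt n$ and $\lambda_{cb}(E)\le \sqrt n$. Here $\lambda_{cb}(E)$ is the least cb-norm of a projection from $B(H)$ onto $E$. The first estimate is an equality for the row and column spaces. In this note we improve the second one, for every $n\ge2$, to
$$\lambda_{cb}(E)\le\delta_n,\qquad \delta_n=\frac{1+(n-1)\sqrt{n+1}}{n}=\sqrt n-\frac1{2\sqrt n}+\frac1n+O(n^{-3/2}).$$

The value $\delta_n$ is attained whenever $\mathbb C^n$ contains $n^2$ equiangular lines. Such lines are known explicitly for all $n\le 57$. A proof that they exist for every $n$ (Zauner's conjecture) has been announced by Radchenko and Wheeler in a sequel to [RW]; see [V] for both facts. Granting their result, $\delta_n$ is the exact maximum of $\lambda_{cb}$ in every dimension. Our upper bound does not depend on it.

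For Banach spaces, König and Lewis [KL] showed that $\sqrt n$ is never attained when $n\ge2$. The bound $\delta_n$ for complex Banach spaces was stated by König and Tomczak-Jaegermann [KT], but their proof contained an error. It was proved by Deręgowska and Lewandowska [DL] with a rank argument of Bukh and Cox [BC], and Kobos [Ko] described the extremal spaces. For operator spaces the closest work we know is Lee's [L]. He proved that $\lambda_{cb}(E)=\sqrt n$ if and only if the exactness constant $ex(E)$ equals $\sqrt n$, and left open whether this can happen.

We borrow the rank argument from [BC, DL]. In [DL] the weights produced by duality are first made equal by splitting atoms. Here the weights are matrices which need not commute with $E$, and that device is not available. Most of the work below consists in showing that noncommutation gains more than it costs.

Background on operator spaces can be found in [P2]. For matrices we write $\langle x,y\rangle=\operatorname{tr}(xy^*)$, $\|x\|_p$ for the Schatten norms, $\|x\|$ for the operator norm, $\bar x$ for the entrywise conjugate and $x\cdot y$ for the entrywise product. To $X\in M_{p,q}\otimes M_{p,q}$ we associate linearly an operator $\widetilde X$ on the Hilbert space $(M_{p,q},\|\ \|_2)$ by
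$$(v\otimes\bar w)^\sim(x)=\langle x,w\rangle v .$$
This only rearranges the entries of $X$, so it preserves Hilbert–Schmidt scalar products. In particular $\langle \widetilde Xz,z\rangle=\langle X,z\otimes \bar z\rangle$.

Throughout, $n\ge2$, $\delta=\delta_n$ and
$$\varphi=(n+1)^{-1/2},\qquad \theta=4\varphi(1+\varphi)^{-2}\le1 .$$
From $n\varphi^2=1-\varphi^2$ one obtains
$$\delta=\frac{1+\varphi-\varphi^2}{\varphi(1+\varphi)},\qquad (1+\varphi)^2(2\varphi\delta-1)=n\varphi^2(1+2\varphi),\qquad 1-\frac{\delta^2}n=\frac{\varphi^2}{(1+\varphi)^2}\Big(1-\frac1n\Big).\tag{1}$$
In particular $1<\delta<\sqrt n$. Everything rests on the following matrix inequality, for which Hölder's inequality alone gives the constant $\sqrt n$.

**Proposition 1.** *Let $y_1,\dots,y_n$ be orthonormal in $(M_N,\|\ \|_2)$, and let $\alpha,\beta\in M_N$ satisfy $\|\alpha\|_4=\|\beta\|_4=1$. Then*
$$\Big\|\sum_{k=1}^n \alpha y_k\beta\otimes\overline{\alpha y_k\beta}\Big\|_1\le\delta_n .$$

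**Proof.** *Step 1: an extremal position.* For $W\in M_N\otimes M_N$ with $\widetilde W$ self-adjoint, put
$$\Lambda(W)=\max\sum_{k=1}^n\langle \widetilde W(\alpha e_k\beta),\alpha e_k\beta\rangle .$$
The maximum runs over all $\alpha,\beta$ with $\|\alpha\|_4=\|\beta\|_4=1$ and all mutually orthogonal $e_1,\dots,e_n$ of Hilbert–Schmidt norm $0$ or $1$.

The antilinear map $v\otimes\bar w\mapsto w\otimes \bar v$ preserves the operator norm and corresponds to taking the adjoint of $\widetilde W$. So if the proposition fails, trace duality gives a contraction $W$ with $\widetilde W$ self-adjoint and $\Lambda(W)>\delta$. After rescaling,
$$\Lambda(W)=\delta,\qquad \|W\|<1 .$$
We will show that this is impossible.

Choose $\alpha,\beta,(e_k)$ attaining the maximum. The unitary factors in the singular value decompositions of $\alpha$ and $\beta$ can be absorbed into $W$ and the $e_k$. Hence we may assume that $\alpha,\beta$ are diagonal, with entries $\alpha_i,\beta_j\ge0$. Put
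$$A=\alpha\otimes\alpha,\qquad B=\beta\otimes\beta,\qquad T=AWB,$$
so that $\widetilde Tx=\alpha\widetilde W(\alpha x\beta)\beta$. By Ky Fan's maximum principle we may assume that $\widetilde Te_k=\lambda_ke_k$, where either $\lambda_k>0$ and $\|e_k\|_2=1$, or $\lambda_k=0$ and $e_k=0$. Then $\sum\lambda_k=\delta$. Set
$$s_k=\lambda_k/\delta,\qquad \sigma=\sum_{k=1}^n(s_k-1/n)^2,\qquad Y=\sum_k s_k\,e_k\otimes\bar e_k .$$
We have
$$\|Y\|_2^2=1/n+\sigma,\qquad \langle T,Y\rangle=\delta\|Y\|_2^2.\tag{2}$$

For $c=c^*$ and real $t$, maximality gives
$$\sum_k\langle\widetilde T((1+tc)e_k),(1+tc)e_k\rangle\le\delta\|\alpha(1+tc)\|_4^2,$$
with equality at $t=0$. Differentiating at $0$ gives $\sum\lambda_k\operatorname{tr}(ce_ke_k^*)=\delta\operatorname{tr}(c\alpha^4)$. The same argument applies to $\beta$, so
$$\sum s_ke_ke_k^*=\alpha^4,\qquad \sum s_ke_k^*e_k=\beta^4.\tag{3}$$

We now delete the rows with $\alpha_i=0$ and the columns with $\beta_j=0$, on which all the $e_k$ vanish, and compress $W$ accordingly. From here on the $e_k$ are rectangular matrices, $\alpha$ and $\beta$ are invertible, and still $\|W\|<1$.

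Let $u_k=s_k^{1/2}\alpha^{-1}e_k\beta^{-1}$ and $U=\sum u_k\otimes\bar u_k$, so that $Y=AUB$. View $U$ as the map $x\mapsto\sum u_kxu_k^*$ between Hilbert–Schmidt spaces. By (3), $U(\beta^2)=\alpha^2$ and $U^*(\alpha^2)=\beta^2$. Thus $U^*U$ preserves positivity and fixes a positive definite matrix, so its powers are bounded. Since it is self-adjoint,
$$\|U\|\le1.\tag{4}$$

To measure noncommutation we use the arrays
$$\omega_{ij}=\log(\alpha_i/\beta_j),\qquad \Omega_{(i,i'),(j,j')}=\omega_{ij}+\omega_{i'j'} .$$
Functions of such arrays are always taken entrywise. Then $e^{\Omega}\cdot T=A^2W$ and $e^{-\Omega}\cdot T=WB^2$. As $\|A^2\|_2=\|B^2\|_2=1$, averaging the squared norms gives
$$\|T\|_2^2+2\|\sinh\Omega\cdot T\|_2^2\le\|W\|^2.\tag{5}$$
Define
$$\Delta=2\|\sinh\Omega\cdot T\|_2^2+2\operatorname{Re}\langle(\cosh\Omega-1)\cdot T,Y\rangle,$$
$$h(t)=\frac{(1+\varphi)\sinh^2t}{1+(1+\varphi)\sinh^2t},\qquad \kappa=\frac\theta n\sum_ks_k\langle h(\omega)\cdot e_k,e_k\rangle .$$
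We will prove the two inequalities
$$\Delta+\frac{1+2\varphi}{1+\varphi}\,n\sigma\le\kappa-(1-\|W\|^2),\tag{6}$$
$$\Delta+\frac{1+2\varphi}{1+\varphi}\,n\sigma\ge\kappa .\tag{7}$$
Together they contradict $\|W\|<1$.

*Step 2: two scalar functions.* Let
$$w(t)=\frac{\cosh t}{1+\theta\sinh^2t},\qquad g(t)=\frac{\cosh t}{1+(1+\varphi)\sinh^2t}=\sum_{j\ge0}\frac{\varphi^j}{(1+\varphi)^{j+1}}\,(\cosh t)^{-2j-1}.$$
Since $1/\cosh$ is positive definite, so is $g$. Hence $g(t)=\int e^{\mathrm{i}\tau t}d\mu(\tau)$ for a probability measure $\mu$. We claim that
$$g(s)g(t)\le w(s+t)\qquad(s,t\in\mathbb R).\tag{8}$$
With $a=\tanh s$ and $b=\tanh t$, this reads
$$1+ab-(1-\theta)\frac{(a+b)^2}{1+ab}\le(1+\varphi a^2)(1+\varphi b^2).$$
This is clear if $ab\le0$. If $ab>0$, the left side is at most $1+(2\theta-1)ab$ and the right side is at least $1+2\varphi ab$. Finally $2\theta\le1+2\varphi$, because $8\varphi\le(1+2\varphi)^2\le(1+2\varphi)(1+\varphi)^2$.

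*Step 3: proof of (6).* Put
$$R_1=(Y-\varphi T)U^*,\qquad R_2=WY^*-\varphi A^2 .$$
Since $U$ and $W$ are contractions,
$$\|R_1\|_2^2+\varphi\|R_2\|_2^2\le\|Y-\varphi T\|_2^2+\varphi\|Y\|_2^2-2\varphi^2\operatorname{Re}\langle e^\Omega\cdot T,Y\rangle+\varphi^3.\tag{9}$$
In the following combination the terms containing $W$ cancel:
$$Z:=A^{-1/2}R_1A^{1/2}+\varphi A^{1/2}R_2A^{-1/2}=A^{1/2}UBU^*A^{1/2}-\varphi^2A^2 .$$
Thus $Z$ is self-adjoint. With $x_k=\alpha^{1/2}u_k\beta^{1/2}$ it takes the form
$$Z=\sum_{k,l}x_kx_l^*\otimes\overline{x_kx_l^*}-\varphi^2\alpha^2\otimes\alpha^2 .$$

Let $\nu_{ij}=\log(\alpha_i/\alpha_j)$. For $I=(i,i')$, $J=(j,j')$ and $t=\nu_{ij}+\nu_{i'j'}$, the Cauchy–Schwarz inequality gives
$$|Z_{IJ}|^2\le(e^{-t}+\varphi e^t)\big(|(R_1)_{IJ}|^2+\varphi|(R_2)_{IJ}|^2\big).$$
Exchanging $I$ and $J$ preserves $|Z_{IJ}|$ and changes the sign of $t$. Moreover
$$\frac12\Big(\frac1{e^{-t}+\varphi e^t}+\frac1{e^{t}+\varphi e^{-t}}\Big)=\frac{w(t)}{1+\varphi}.$$
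Summing over $I,J$ and using (8), we get
$$(1+\varphi)\big(\|R_1\|_2^2+\varphi\|R_2\|_2^2\big)\ge\sum_{I,J}g(\nu_{ij})g(\nu_{i'j'})|Z_{IJ}|^2=\|K\|_2^2,\tag{10}$$
where
$$K=\sum_{k,l}z_{kl}\otimes\bar z_{kl}-\varphi^2\alpha^2\otimes\alpha^2,\qquad z_{kl}=g(\nu)^{1/2}\cdot(x_kx_l^*).$$

Now comes the rank argument. The self-adjoint operator $\widetilde K$ has at most $n^2$ positive eigenvalues. Hence $\|K\|_2^2\ge2c\operatorname{tr}\widetilde K-c^2n^2$ for all $c\ge0$. We have $\operatorname{tr}\widetilde K=\sum\|z_{kl}\|_2^2-\varphi^2$, so the choice $c=\varphi^2/n$ gives
$$\|K\|_2^2\ge\varphi^4-\frac{2\varphi^2}n\Big(1-\sum_{k,l}\|z_{kl}\|_2^2\Big).\tag{11}$$

Let $\mathbb E$ denote expectation for the probability $\sum_ks_k|(e_k)_{ij}|^2$ on the pairs $(i,j)$. Put $C_\tau=\sum_kx_k^*\alpha^{\mathrm i\tau}x_k$. Then
$$\sum_{k,l}\|z_{kl}\|_2^2=\int\sum_{k,l}\operatorname{tr}\big(\alpha^{\mathrm i\tau}x_kx_l^*\alpha^{-\mathrm i\tau}x_lx_k^*\big)\,d\mu(\tau)=\int\|C_\tau\|_2^2\,d\mu(\tau).$$
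Also $\|\beta^{2-\mathrm i\tau}\|_2=1$ and $\operatorname{tr}(\beta^{2-\mathrm i\tau}C_\tau)=\mathbb E\,e^{-\omega}e^{\mathrm i\tau\omega}$. By the Cauchy–Schwarz inequality,
$$\sum_{k,l}\|z_{kl}\|_2^2\ge\big(\mathbb E\,e^{-\omega}g(\omega)\big)^2\ge2\,\mathbb E\,e^{-\omega}g(\omega)-1.\tag{12}$$

Combine (9)–(12). The same reasoning applies to $W^*,e_k^*,\beta,\alpha$ in place of $W,e_k,\alpha,\beta$, which changes the signs of $\omega$ and $\Omega$. We average the two results and use $1-g(t)\cosh t=\frac{\varphi}{1+\varphi}h(t)$. This gives
$$(1+\varphi)\Big[\|Y-\varphi T\|_2^2+\varphi\|Y\|_2^2-2\varphi^2\operatorname{Re}\langle\cosh\Omega\cdot T,Y\rangle+\varphi^3\Big]\ge\varphi^4-\varphi^2(1+\varphi)\kappa .$$
By (2) and (5), the bracket is at most
$$-(1+\varphi)(2\varphi\delta-1)(1/n+\sigma)+\varphi^2(\|W\|^2-\Delta+\varphi).$$
Using (1) and dividing by $\varphi^2$, we arrive at
$$-(1+2\varphi)(1+n\sigma)+(1+\varphi)(\|W\|^2-\Delta+\varphi)\ge\varphi^2-(1+\varphi)\kappa,$$
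which is (6).

*Step 4: proof of (7).* We use a gap between the mean $\delta/n$ of the $\lambda_k$ and the remaining eigenvalues of $\widetilde T$. Put
$$\gamma=\frac{1+\varphi/2}{1+\varphi}\in\Big[\frac45,1\Big],\qquad \rho=\frac\gamma\delta<1,\qquad r=\frac{\delta-\gamma}n=\frac\varphi{1+\varphi}\Big(1-\frac1{2n}\Big).$$
Complete the nonzero $e_k$ to an orthonormal basis of eigenvectors of $\widetilde T$, with eigenvalues $(m_a)$. By (5) and (1), the eigenvalue $m$ of any added vector satisfies
$$m^2\le1-\sum\lambda_k^2\le1-\delta^2/n\le r^2.$$

Let $f$ be the odd function equal to $0$ on $[0,r]$, to $(t-r)/\gamma$ on $[r,\delta/n]$, and to $t/\delta$ on $[\delta/n,\infty)$. It is nondecreasing and $1/\gamma$-Lipschitz. Set
$$f_k=f(\lambda_k),\qquad F=\sum f_k\,e_k\otimes\bar e_k,\qquad\Phi=\|\Omega\cdot F\|_2,$$
$$\eta_k=(1/n-f_k)_+,\qquad\eta=\Big(\sum_{k=1}^n\eta_k^2\Big)^{1/2} .$$
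Then $\widetilde F=f(\widetilde T)$, and all the $f(m_a)$ are nonnegative. We estimate $\sigma$, $\Delta$ and $\kappa$ in terms of $\Phi$ and $\eta$.

If $s_k\ge1/n$, then $f_k=s_k$ and $\eta_k=0$. If $s_k<1/n$, then $f_k+\eta_k=1/n$ and $f_k\le s_k\le 1/n-\rho\eta_k$. In both cases
$$0\le s_k-f_k\le(1-\rho)\eta_k,\qquad \sqrt{s_k/n}\le\tfrac12(s_k+1/n)\le f_k+(1-\rho/2)\eta_k.\tag{13}$$

The numbers $d_k=s_k-1/n$ have sum zero. Hence $\sum(d_k^-)^2\le(\sum d_k^+)^2\le(n-1)\sum(d_k^+)^2$, and so $\rho^2\eta^2\le\sum(d_k^-)^2\le\frac{n-1}n\sigma$. Since $n\rho^2\ge\gamma^2\ge1/(1+\varphi)$, it follows that
$$\frac{1+2\varphi}{1+\varphi}\,n\sigma\ge\frac{1+2\varphi}{(1+\varphi)^2}\,\frac n{n-1}\,\eta^2\ge\eta^2.\tag{14}$$
The last inequality holds because $(1+2\varphi)(1+\varphi)^{-2}\ge1-\varphi^2\ge1-1/n$.

Next let $D$ be the self-adjoint operator $x\mapsto\omega\cdot x$. For every $X$ we have $(\Omega\cdot X)^\sim=D\widetilde X+\widetilde XD$. In our basis, $(\Omega\cdot T)^\sim$ and $(\Omega\cdot F)^\sim$ therefore have entries $(m_a+m_b)D_{ab}$ and $(f(m_a)+f(m_b))D_{ab}$. As $f$ is odd, nondecreasing and $1/\gamma$-Lipschitz,
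$$(s+t)(f(s)+f(t))\ge\gamma(f(s)+f(t))^2\qquad(s,t\in\mathbb R).$$
From this, the Cauchy–Schwarz inequality and $f(m_a)\ge0$, we obtain in turn
$$\langle\Omega\cdot T,\Omega\cdot F\rangle\ge\gamma\Phi^2,\qquad\|\Omega\cdot T\|_2\ge\gamma\Phi,\qquad\Phi^2\ge2\sum f_k^2\|\omega\cdot e_k\|_2^2.\tag{15}$$

We will use twice the following consequence of $(\sinh t)/t\le e^{t^2/6}$:
$$\sinh^{-2}t\ge t^{-2}-1/3.\tag{16}$$
Let $\chi(t)=1-\frac{t^2}{2(\cosh t-1)}$, with $\chi(0)=0$. By (16) applied at $t/2$, we have $0\le\chi(t)\le\min(1,t^2/12)$, so $\chi(t)^2\le t^2/12$. Moreover
$$\sinh^2t\ge(\cosh t-1)^2+t^2,\qquad 2(\cosh t-1)=t^2+2\chi(t)(\cosh t-1).$$
Put $X=(\cosh\Omega-1)\cdot T$ and $X'=Y-F+\chi(\Omega)\cdot F$. The last two relations and (15) give
$$\Delta\ge2\|\Omega\cdot T\|_2^2+\langle\Omega\cdot T,\Omega\cdot F\rangle+2\|X\|_2^2+2\operatorname{Re}\langle X,X'\rangle\ge(2\gamma^2+\gamma)\Phi^2-\tfrac12\|X'\|_2^2 .$$
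Here $2\gamma^2+\gamma\ge2$, and $\|X'\|_2\le(1-\rho)\eta+\Phi/\sqrt{12}$ by (13). Since $(a+b)^2\le\frac98a^2+9b^2$, we get
$$\Delta\ge\tfrac{13}8\Phi^2-\tfrac9{16}(1-\rho)^2\eta^2.\tag{17}$$

For $\kappa$, note that by (16)
$$\frac1{h(t)}\ge1+\frac1{3\sinh^2t}\ge\frac89+\frac1{3t^2}\qquad(t\neq0).$$
By the Cauchy–Schwarz inequality, $(a+b)^2h(t)\le3t^2a^2+\frac98b^2$ for all real $a,b,t$. With (13), (15) and $\theta\le1$, this yields
$$\kappa\le\tfrac32\Phi^2+\tfrac98\,\theta(1-\rho/2)^2\eta^2.\tag{18}$$

It remains to compare the coefficients of $\eta^2$. By (1),
$$\rho=\frac{\varphi(1+\varphi/2)}{1+\varphi-\varphi^2}\ge\frac\varphi{1+\varphi/2}.$$
Thus $1-\rho$ and $(1-\rho/2)^2$ are both at most $1/(1+\varphi)$, and
$$\tfrac12(1-\rho)^2+\theta(1-\rho/2)^2\le\frac{1+9\varphi}{2(1+\varphi)^3}\le\frac{27}{32}.$$
The last step is the arithmetic-geometric mean inequality for $1+9\varphi$, $4$, $4$. Since $\frac98\cdot\frac{27}{32}<1$ and $\frac32<\frac{13}8$, (17) and (18) give $\kappa-\Delta\le\eta^2$. Together with (14) this proves (7), and hence the proposition. ∎

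We can now state the main result and its consequences.

**Theorem 2.** *Let $E\subset B(H)$ be an operator space of dimension $n\ge2$. Then $E$ is the range of a projection $P$ on $B(H)$ with*
$$\|P\|_{cb}\le\frac{1+(n-1)\sqrt{n+1}}n .$$
*If $\mathbb C^n$ contains $n^2$ equiangular lines, this constant is best possible.*

**Corollary 3.** *Every operator space $E$ of dimension $n\ge2$ satisfies $ex(E)\le\lambda_{cb}(E)\le\delta_n<\sqrt n$. In particular the extremal case studied in [L] never occurs.*

**Corollary 4.** *Let $X_0\subset X$ be operator spaces, and let $E$ be an operator space of dimension $n\ge2$. Every cb map $u\colon X_0\to E$ has an extension $\hat u\colon X\to E$ with $\|\hat u\|_{cb}\le\delta_n\|u\|_{cb}$.*

**Proof of Theorem 2.** We begin with $E\subset M_N$. The argument is a standard duality, with weights placed as in the theory of completely summing maps (cf. [P3], [L]).

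Consider the functionals on $CB(M_N,M_N)$ of the form
$$L(P)=\langle(P\otimes \mathrm{id}_{M_m})(V)\xi,\zeta\rangle,$$
where $m\ge1$, $V\in M_N\otimes M_m$ is a contraction, and $\xi,\zeta$ are unit vectors. Direct sums show that they form an absolutely convex set. Since $\xi$ and $\zeta$ are tensors of rank at most $N$, we can always take $m=N$, so the set is compact. It is norming for the cb-norm, hence it is the whole dual unit ball.

Let $(\epsilon_j)$ be the canonical basis of $\mathbb C^N$. After absorbing unitaries into $V$, we may write $\xi=\sum b\epsilon_j\otimes\epsilon_j$ and $\zeta=\sum a\epsilon_j\otimes\epsilon_j$, with $a,b\ge0$ and $\|a\|_2=\|b\|_2=1$. For a map $P(x)=\sum\langle x,z_k\rangle x_k$ we then have
$$L(P)=\Big\langle V,\sum z_k\otimes\overline{ax_kb}\Big\rangle,\tag{19}$$
as one checks on elementary tensors $V$.

By the Hahn–Banach theorem there is a single such $L$ with $|L(P)|\ge\lambda_{cb}(E)$ for all projections $P$ onto $E$. Fix $0<\varepsilon<1$, and define positive invertible matrices $\alpha,\beta$ by
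$$\alpha^4=(1-\varepsilon)a^2+\varepsilon I/N,\qquad\beta^4=(1-\varepsilon)b^2+\varepsilon I/N .$$
Choose a basis $(x_k)$ of $E$ for which the matrices $y_k=\alpha x_k\beta$ are orthonormal, and put $z_k=\alpha y_k\beta$. Then $P(x)=\sum\langle x,z_k\rangle x_k$ is a projection onto $E$.

There are contractions $c,c'$ with $\sqrt{1-\varepsilon}\,a=c\alpha^2$ and $\sqrt{1-\varepsilon}\,b=\beta^2c'$. Thus $(1-\varepsilon)ax_kb=cz_kc'$. By (19) and Proposition 1,
$$(1-\varepsilon)\lambda_{cb}(E)\le\Big\|\sum z_k\otimes\bar z_k\Big\|_1\le\delta_n .$$
Letting $\varepsilon\to0$ settles the matrix case. The infimum defining $\lambda_{cb}(E)$ is attained by compactness.

Now let $E\subset B(H)$ be arbitrary. Let $p$ run over the directed set of finite rank orthogonal projections on $H$, and put $c_p(x)=pxp$. For $p$ large enough, $c_p$ is injective on $E$. For such $p$, take a projection $P_p$ from $B(pH)$ onto $c_p(E)$ with $\|P_p\|_{cb}\le\delta_n$. Then $Q_p=(c_p|_E)^{-1}P_pc_p$ is a projection from $B(H)$ onto $E$.

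For $q\le p$ we have $c_qQ_p=c_qP_pc_p$, so $\|c_qQ_p\|_{cb}\le\delta_n$. Fixing one $q$ with $c_q$ injective on $E$ shows that the net $(Q_p)$ is eventually bounded. It therefore has a pointwise cluster point $P$. This is a projection onto $E$, and $\|P\|_{cb}=\sup_q\|c_qP\|_{cb}\le\delta_n$.

The last assertion is proved in Example 1 below. ∎

**Proof of Corollary 3.** The inequality $ex(E)\le\lambda_{cb}(E)$ holds for every finite dimensional operator space (see [L, Fact 1] and [P2]). The strict inequality follows from (1). ∎

**Proof of Corollary 4.** Let $E\subset B(H)$. By the Arveson–Wittstock theorem, $u$ extends to a map $X\to B(H)$ with the same cb-norm. Compose this extension with the projection given by Theorem 2. ∎

We end with three examples concerning sharpness. The first two are classical (cf. [KLL], [KT]), and we include the short computation for completeness.

1) Let $G$ be the Gram matrix of an equiangular tight frame of $N$ unit vectors in $\mathbb C^n$. This means that $(n/N)G$ is an orthogonal projection of rank $n$, and that the off-diagonal entries of $G$ have a common modulus $c>0$. Let $E\subset\ell_\infty^N\subset M_N$ be the range of $G$.

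The matrix $S=I+(G-I)/c$ has unimodular entries and acts on $E$ as the scalar $1+(N/n-1)/c$. So every projection $P$ from $\ell_\infty^N$ onto $E$ satisfies
$$n+\frac{N-n}c=\operatorname{tr}(SP)\le\sum_{i,j}|P_{ij}|\le N\|P\| .$$
A projection defined on $M_N$ restricts to $\ell_\infty^N$, hence
$$\lambda_{cb}(E)\ge\frac nN+\frac{N-n}{Nc}.\tag{20}$$
A system of $n^2$ equiangular lines gives such a frame with $N=n^2$ and $c=\varphi$. The right side of (20) is then $\delta_n$. For instance, the largest cb projection constants in dimensions $2$ and $3$ are $(1+\sqrt3)/2$ and $5/3$.

2) Suppose that $n-1$ is a prime power, and let $N=n^2-n+1$. By Singer's theorem there is an $n$-element set $\Gamma\subset\mathbb Z/N\mathbb Z$ in which each nonzero residue occurs exactly once as a difference. The matrix $G_{jk}=\frac1n\sum_{d\in\Gamma}e^{2\pi \mathrm i d(j-k)/N}$ is as in Example 1, with $c=\sqrt{n-1}/n$. So (20) gives
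$$\lambda_{cb}(E)\ge\sqrt{n-1}+\frac{n-\sqrt{n-1}}{n^2-n+1}=\delta_n-O(n^{-3/2}).$$
Independently of Zauner's conjecture, then, none of the three terms $\sqrt n-\frac1{2\sqrt n}+\frac1n$ can be improved.

3) There are extremal operator spaces which are not extremal as Banach spaces. Let $E\subset M_3$ be the space of antisymmetric matrices. The complete isometries $x\mapsto vxv^t$, $v\in U(3)$, act on the symmetric and the antisymmetric matrices by inequivalent irreducible representations. Averaging any projection onto $E$ therefore gives $P(x)=(x-x^t)/2$, so $\lambda_{cb}(E)=\|P\|_{cb}$.

In terms of matrix units, let $\Sigma=\sum e_{ij}\otimes e_{ji}$ and $Q=\frac13\sum e_{ij}\otimes e_{ij}$. Then $Q$ is a rank one projection with $\Sigma Q=Q$, so $\Sigma-2Q$ is unitary. We find
$$(P\otimes\mathrm{id})(\Sigma-2Q)=\tfrac56\Sigma-\tfrac52Q,$$
which equals $-5/3$ on the range of $Q$. Hence $\lambda_{cb}(E)=5/3=\delta_3$. As a Banach space, however, $E$ is the complex $\ell_2^3$, whose projection constant is $8/5$.
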